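\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\C\mathbb P}
\newcommand{\CH}{\C\mathrm H}
\newcommand{\JJ}{\mathrm J}
\newcommand{\Mt}{\widetilde M}
\newcommand{\nat}{\widetilde\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{trace}}

\begin{document}
\title{*-Einstein hypersurfaces in $\CP^n$ and $\CH^n$\\ without the Hopf condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all *-Einstein hypersurfaces in $\CP^n$ and $\CH^n$ for $n\ge3$, removing the Hopf hypothesis from the theorem of Hamada and Ivey--Ryan. The non-Hopf ones are foliated by complex quadrics, or are polar to curves, surfaces or totally real submanifolds of the dual space. We deduce that the complete ones in $\CP^n$ are Hopf. We also show that the classification needs both $n\ge 3$ and the constancy of the *-scalar curvature.
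\end{abstract}

\section{Introduction}

Hamada \cite{hamada} adapted Tachibana's *-Ricci tensor to real hypersurfaces in complex space forms, and began the study of the corresponding Einstein condition. For Hopf hypersurfaces, the classification was completed by Ivey and Ryan \cite{IR}; we recall it as Theorem \ref{hopf} below.

Much less is known outside the Hopf class. Hamada noted that ruled hypersurfaces are *-Einstein. Conversely, it is shown in \cite{HI10} that a *-Einstein hypersurface is ruled if its holomorphic distribution is integrable and its *-Ricci tensor is symmetric. Other conditions on this tensor are studied in, for example, \cite{HI05}, \cite{KP} and \cite{chen}.

In this paper we determine all *-Einstein hypersurfaces for $n\ge3$, with no additional assumption; see Theorem \ref{main}. Exactly two families must be added to the Hopf examples. The first occurs only in $\CP^n$ and consists of the hypersurfaces foliated by copies of the complex quadric. The second consists of envelopes of families of complex hyperplanes, where the family is a curve, a surface or a totally real submanifold in the space of hyperplanes. (Curves give the ruled hypersurfaces.) In affine coordinates,
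\[
|z_1^2+\dots+z_n^2|=1\qquad\text{and}\qquad |z_1|+\dots+|z_n|=1
\]
are examples of the two kinds. In \S\ref{completesec} we prove that no non-Hopf example in $\CP^n$, $n\ge3$, is complete, whereas $\CH^n$ contains complete examples that are neither Hopf nor ruled.

Some of these hypersurfaces have appeared in other contexts. Foliations by Einstein complex hypersurfaces were considered by Suh \cite{suh}. The envelopes associated to curves and surfaces arise in the work of Kimura \cite{kimura} and Cho and Kimura \cite{CK} on constant $\varphi$-sectional curvature, and we take the word ``polar'' from the latter paper. The construction itself is a circle-invariant form of the Gauss parametrization of Dajczer and Gromoll \cite{DG}. To our knowledge, the classification is new, as are the *-Einstein examples polar to totally real submanifolds of dimension at least three.

In \S\ref{sharp} we examine the two remaining hypotheses. Ivey and Ryan showed that constancy of the *-scalar curvature is not automatic when $n=2$, and we prove the same for every $n\ge 3$. We also show that when $n=2$ there are non-Hopf *-Einstein hypersurfaces for every value of the *-scalar curvature, depending on two arbitrary functions of two variables. In that dimension we obtain a geometric description for just one value (Theorem \ref{kzero}). One step in the classification uses moving frames, and is postponed to \S\ref{frames}.

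Hypersurfaces are assumed to be smooth, connected and immersed. Our notation follows \cite{IR} and \cite{NR}.

\subsection{The *-Einstein condition}

Let $\Mt$ be $\CP^n$ or $\CH^n$, $n\ge2$, with complex structure $\JJ$, connection $\nat$ and holomorphic sectional curvature $4c\neq0$. Let $M$ be a real hypersurface with local unit normal $\xi$. We put
\[
W=-\JJ\xi,\qquad \eta(X)=\ip XW,\qquad \varphi X=\JJ X-\eta(X)\xi,\qquad AX=-\nat_X\xi,
\]
and $\alpha=\ip{AW}W$. The hypersurface is \emph{Hopf} if $AW=\alpha W$, in which case $\alpha$ is constant \cite[Theorem 2.1]{NR}. It is \emph{ruled} if $AW^\perp\subseteq\R W$.

The *-Ricci tensor is defined by $\ip{S^*X}Y=\frac12\tr(\varphi\circ R(X,\varphi Y))$, and its trace $\rho^*$ is the *-scalar curvature. By \cite[Theorem 2]{IR},
\begin{equation}\label{Sstar}
S^*=-\bigl(2nc\,\varphi^2+(\varphi A)^2\bigr).
\end{equation}
We call $M$ \emph{pointwise *-Einstein} if $\ip{S^*X}Y=\frac{\rho^*}{2(n-1)}\ip XY$ for all $X,Y\in W^\perp$, and \emph{*-Einstein} if in addition $\rho^*$ is constant.

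\begin{theorem}[{\cite[Theorem 4]{IR}}]\label{hopf}
A Hopf hypersurface in $\CP^n$ or $\CH^n$, $n\ge2$, is *-Einstein if and only if $\alpha=0$ or it is an open subset of a homogeneous hypersurface of type A0, A1 or B.
\end{theorem}

Here type A0 means a horosphere, type A1 a geodesic sphere or a tube over $\CH^{n-1}$, and type B a tube over a totally geodesic $\R\mathbb P^n$ or $\R\mathrm H^n$.

\section{Basic equations}

\subsection{The condition on the holomorphic distribution}

Define a vector $U\in W^\perp$ and a symmetric operator $B$ on $W^\perp$ by
\[
AW=\alpha W+U,\qquad AX=BX+\ip UX W\quad(X\in W^\perp).
\]
By \eqref{Sstar}, $\ip{S^*W}W=0$ and $S^*=2ncI-(\varphi B)^2$ on $W^\perp$. Hence $M$ is pointwise *-Einstein if and only if there is a function $k$ such that
\begin{equation}\label{BphiB}
B\varphi B=k\varphi\quad\text{on }W^\perp .
\end{equation}
In that case $\rho^*=2(n-1)(2nc+k)$. The letter $k$ will have this meaning throughout.

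Write $B=H+C$, where
\[
H=\tfrac12(B-\varphi B\varphi),\qquad C=\tfrac12(B+\varphi B\varphi).
\]
Both operators are symmetric; $H$ commutes with $\varphi$, so that its rank is even, and $C$ anticommutes with $\varphi$. Equation \eqref{BphiB} reads $(H-C)(H+C)=kI$. Its complex linear and antilinear parts are
\begin{equation}\label{HC}
H^2-C^2=kI,\qquad HC=CH.
\end{equation}

\subsection{A closed 2-form}

We use the identity $\nabla_XW=\varphi AX$ and the Codazzi equation
\[
(\nabla_XA)Y-(\nabla_YA)X=c\bigl(\eta(X)\varphi Y-\eta(Y)\varphi X+2\ip X{\varphi Y}W\bigr)
\]
(see \cite{NR}). Let $\zeta(X)=\ip{AX}W$ and $\omega(X,Y)=\ip{\varphi X}Y$. The form $\omega$ is the restriction of the K\"ahler form, so it is closed. Since $(\nabla_X\zeta)Y=\ip{(\nabla_XA)Y}W+\ip{AY}{\varphi AX}$, we have
\begin{align}
d\eta(X,Y)&=\ip{(\varphi A+A\varphi)X}Y,\label{deta}\\
d\zeta(X,Y)&=2\ip{(A\varphi A-c\varphi)X}Y.\label{dzeta}
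\end{align}
For a pointwise *-Einstein hypersurface, these give
\begin{equation}\label{onD}
d\eta=2\ip{\varphi H\,\cdot}{\cdot},\qquad d\zeta=2(k-c)\omega\qquad\text{on }W^\perp .
\end{equation}
Thus $H$ represents the Levi form, and $W^\perp$ is integrable exactly when $H=0$. On an open set where $M$ is Hopf we have $\zeta=\alpha\eta$, and therefore
\begin{equation}\label{alphaH}
\alpha H=(k-c)I.
\end{equation}

For Hopf hypersurfaces, \eqref{dzeta} is the familiar formula for $A\varphi A$. Our starting point is that it can be usefully differentiated in general.

\begin{lemma}\label{key}
Let $M$ be *-Einstein and let $p\in M$.
\begin{enumerate}[(a)]
\item If $B\varphi U=0$ at $p$, then $A\varphi A=k\varphi$ on all of $T_pM$.
\item If $B\varphi U\ne0$ at $p$, then $\rank H\le2$ at $p$. If the rank is $2$, then $B\varphi U$ is orthogonal to $\ker H$.
\end{enumerate}
\end{lemma}

\begin{proof}
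Let $\Omega(X,Y)=\ip{(A\varphi A-k\varphi)X}Y$. By \eqref{dzeta}, $\Omega=\frac12d\zeta+(c-k)\omega$, which is closed because $k$ is constant. By \eqref{BphiB}, $\Omega$ vanishes on $W^\perp\times W^\perp$, so
\[
\Omega=\eta\wedge\psi,\qquad\text{where }\psi=\Omega(W,\cdot)=\ip{B\varphi U}{\cdot}.
\]
This proves (a). Restricting $d\Omega=0$ to $W^\perp$, we get $d\eta\wedge\psi=0$ there. If $\psi\neq0$ at $p$, it follows that $d\eta=\psi\wedge\chi$ on $W^\perp_p$ for some covector $\chi$. Such a form is either zero, or has rank 2 and kernel contained in $\ker\psi$. Now (b) follows from \eqref{onD}.
\end{proof}

\section{Non-Hopf examples}

\subsection{Hypersurfaces foliated by quadrics}

By a \emph{standard quadric} we mean the image of $\{z_0^2+\dots+z_n^2=0\}\subset\CP^n$ under a holomorphic isometry. Its shape operator with respect to any unit normal has square $cI$. We will need Chern's local version \cite{chern} of a theorem of Smyth \cite{smyth}: \emph{if $n\ge3$, a connected Einstein complex hypersurface of $\Mt$ is totally geodesic, or else $c>0$ and it is an open part of a standard quadric.}

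\begin{prop}\label{quadrics}
A real hypersurface in $\CP^n$ that is foliated by open parts of standard quadrics is *-Einstein with $k=-c$. No open subset of it is Hopf.
\end{prop}

\begin{proof}
The leaves are tangent to $W^\perp$, and $B$ is their shape operator in the direction $\xi$. Thus $H=0$ and $C^2=cI$, so \eqref{HC} holds with $k=-c$. Equation \eqref{alphaH} then fails at every point.
\end{proof}

Any one-parameter family of standard quadrics sweeps out such a hypersurface near a point where its normal velocity is nonzero. For example, in affine coordinates the quadrics $z_1^2+\dots+z_n^2=e^{i\tau}$ foliate the hypersurface $|z_1^2+\dots+z_n^2|=1$.

\subsection{Polar hypersurfaces}\label{polarsec}

Whenever we use coordinates, we scale the metric so that $c=\eps=\pm1$. Give $\C^{n+1}$ the real inner product
\[
\ip zw=\operatorname{Re}\,(\eps z_0\bar w_0+z_1\bar w_1+\dots+z_n\bar w_n).
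\]
Then $\Mt=\{x:\ip xx=\eps\}/S^1$, and the complex hyperplanes of $\Mt$ are parametrized by the \emph{dual space}
\[
\Mt^\vee=\{y:\ip yy=1\}/S^1 .
\]
This is $\CP^n$ when $\eps=1$, and the exterior of the closed ball in $\CP^n$, with an indefinite K\"ahler metric, when $\eps=-1$. Its K\"ahler form is given by $\omega^\vee(v,w)=\ip{iv}w$ for $v,w$ orthogonal to $y$ and $iy$. We call a submanifold of $\Mt^\vee$ \emph{totally real} if $\omega^\vee$ restricts to zero on it. No assumption is made on its induced metric.

Let $\Sigma\subset\Mt^\vee$ be a submanifold of real dimension $d$, and let $\Sigma'$ be its preimage in $\{\ip yy=1\}$. For $y\in\Sigma'$, the space $V_y=(\R y\oplus T_y\Sigma')^\perp$ has dimension $2n-d$. Hence
\[
N(\Sigma)=\{(y,x):y\in\Sigma',\ x\in V_y,\ \ip xx=\eps\},
\]
if nonempty, is a manifold of dimension $2n$, and its projection to $\Sigma'$ is a submersion. For $x\in V_y$, let
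\[
Q_x(v,w)=\ip{D_vw}x
\]
be the second fundamental form of $\Sigma'$ in the direction $x$, where $D$ is the flat connection. Differentiating the equations $\ip xw=0$, for vector fields $w$ tangent to $\Sigma'$, shows that $(v,0)$ is tangent to $N(\Sigma)$ exactly when $Q_x(v,\cdot)=0$. Therefore $(y,x)\mapsto x$ is an immersion precisely on the open set $N_0(\Sigma)$ where $Q_x$ is nondegenerate.

\begin{defn}
A \emph{polar hypersurface of $\Sigma$} is a connected open subset of $N_0(\Sigma)/S^1$, immersed in $\Mt$ by $(y,x)\mapsto x$.
\end{defn}

In $\CP^n$ with $c=1$, this is a regular part of the tube of radius $\pi/2$ over $\Sigma$.

Now let $M$ be any hypersurface with unit normal $\xi$. Let $M'$ be the induced circle bundle over $M$, with its immersion $x:M'\to\{\ip xx=\eps\}$, and let $y:M'\to\C^{n+1}$ be the horizontal lift of $\xi$. Then $y$ is equivariant, and so induces a map $G:M\to\Mt^\vee$.

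\begin{lemma}\label{polar}
\begin{enumerate}[(a)]
\item For any hypersurface, $\rank dG=\rank B+1$ and $G^*\omega^\vee=\ip{A\varphi A\,\cdot}{\cdot}$.
\item For a polar hypersurface of $\Sigma$, the map $G$ is a submersion onto an open subset of $\Sigma$.
\item If $B$ has constant rank $d-1$, then $M$ is locally a polar hypersurface of the $d$-dimensional submanifold $\Sigma=G(M)$, by way of the map $(y,x):M'\to N_0(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify vectors on $\Mt$ with their horizontal lifts, so that $W=-iy$. For $X$ tangent to $M$, the horizontal part of $dy(X)$ is $-AX$. Also $\ip{dy(X)}x=0$ and $\ip{dy(X)}{ix}=-\ip y{iX}=-\eta(X)$. Thus $dy(X)=-AX-\eps\eta(X)\,ix$. Removing the component along $iy$, we find that $dG(X)$ is represented by
\[
\varphi^2AX-\eps\eta(X)\,ix .
\]
So $\ker dG=\ker B\subseteq W^\perp$ and $\omega^\vee(dG(X),dG(Y))=\ip{\varphi AX}{AY}$, which proves (a).

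On $N_0(\Sigma)$ we have $\ip yx=\ip y{ix}=0$, since $iy\in T_y\Sigma'$, and $\ip{dx}y=-\ip x{dy}=0$. Hence $y$ is the horizontal lift of a unit normal, and $G$ is induced by the projection $N_0(\Sigma)\to\Sigma'$. This proves (b).

In (c), $G$ has constant rank $d$, so locally it is a submersion onto a submanifold $\Sigma$, and $y$ is a submersion onto $\Sigma'$. Since $\ip x{dy}=-\ip{dx}y=0$, the pair $(y,x)$ maps $M'$ into $N(\Sigma)$. Both manifolds have dimension $2n$ and $x$ is an immersion, so this map is an equivariant local diffeomorphism with values in $N_0(\Sigma)$.
\end{proof}

In particular, ruled hypersurfaces (those with $B=0$) are locally the same as polar hypersurfaces of curves.

\begin{prop}\label{polarexamples}
If $\Sigma$ is a curve, a surface or a totally real submanifold, then every polar hypersurface of $\Sigma$ is *-Einstein with $k=0$. No open subset of it is Hopf.
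\end{prop}

\begin{proof}
We apply Lemma \ref{polar}. If $\dim\Sigma\le2$, then $\rank B\le1$, and $B\varphi B=0$ because $\varphi$ is skew. If $\Sigma$ is totally real, then $A\varphi A=0$, which again gives $B\varphi B=0$. On a Hopf open subset we would have $(\varphi A)^2\equiv0$, which is impossible by \cite[Corollary 2]{IR}.
\end{proof}

Every dimension $1\le d\le n$ actually occurs, in both ambient spaces.

\begin{example}\label{tori}
Let $b>0$, with $b^2<d$ if $\eps=-1$. In the affine chart $\C^n\subset\CP^n$, or in the unit ball $\CH^n$, let
\[
M_{d,b}=\{z:\ |z_1|+\dots+|z_d|=b,\ \ z_1\cdots z_d\ne0\}.
\]
Let $\Sigma'$ be the torus consisting of the points
\[
y=(d+\eps b^2)^{-1/2}\,(-\eps b\,e^{i\tau_0},e^{i\tau_1},\dots,e^{i\tau_d},0,\dots,0).
\]
Its quotient $\Sigma$ is totally real and has dimension $d$. Given $z\in M_{d,b}$, take $\tau_0=0$ and $\tau_j=\arg z_j$, and let $x$ be the positive multiple of $(1,z)$ with $\ip xx=\eps$. Then $x\in V_y$. In the coordinates $\tau_j$, the form $Q_x$ is diagonal with nonzero entries $\pm|x_jy_j|$. Hence $M_{d,b}$ is a polar hypersurface of $\Sigma$. It is *-Einstein and non-Hopf, with $\rank B=d-1$.
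\end{example}

\section{Classification of *-Einstein hypersurfaces}

We now show that, for $n\ge3$, there are no further examples. We begin with the case $k=0$, where the argument also covers $n=2$.

\begin{theorem}\label{kzero}
For a hypersurface $M$ in $\CP^n$ or $\CH^n$, $n\ge2$, the following are equivalent.
\begin{enumerate}[(a)]
\item $M$ is *-Einstein with $k=0$.
\item At every point, $\rank B\le1$ or $A\varphi A=0$.
\item Each point of a dense open subset of $M$ has a neighborhood that is a polar hypersurface of a curve, a surface or a totally real submanifold of $\Mt^\vee$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $B\varphi B=0$, the symmetric operators $B$ and $\varphi B\varphi$ have orthogonal images, so $\rank H=2\rank B$. At a point where $\rank B\ge2$, Lemma \ref{key}(b) forces $B\varphi U=0$, and Lemma \ref{key}(a) then gives $A\varphi A=0$. Thus (a) implies (b).

The rank of $B$ is locally constant on a dense open set. Applying Lemma \ref{polar} there shows that (b) implies (c). Finally, (c) implies (a) by Proposition \ref{polarexamples} and continuity.
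\end{proof}

When $k\ne0$, the operator $B$ is invertible by \eqref{BphiB}, so Lemma \ref{key} gives $\rank H\le2$ wherever $U\ne0$. The next result, proved in \S\ref{frames}, eliminates rank 2.

\begin{prop}\label{ranktwo}
Let $M$ be *-Einstein with $n\ge3$ and $k\ne0$. Then $H=0$ at every point where $U\ne0$.
\end{prop}

\begin{theorem}\label{knonzero}
Let $M$ be *-Einstein with $n\ge3$ and $k\neq0$. If $M$ is not Hopf, then $c>0$, $k=-c$, and all of $M$ is foliated by open parts of standard quadrics.
\end{theorem}

\begin{proof}
On the nonempty open set $M_0=\{U\ne0\}$ we have $H=0$. Thus $W^\perp$ is integrable there, and its leaves are complex hypersurfaces of $\Mt$. Their shape operator $B$ satisfies $B^2=-kI\ne0$ by \eqref{HC}. By the Gauss equation, the Ricci tensor of a leaf is
\begin{equation}\label{leafricci}
2ncI-2B^2=2(nc+k)I.
\end{equation}
Chern's theorem now shows that $c>0$ and that the leaves are open parts of standard quadrics. In particular, $k=-c$.

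Suppose that $M\setminus\overline{M_0}$ is nonempty, and let $O$ be one of its components. Then $O$ is Hopf, and $\alpha H=-2cI$ on $O$ by \eqref{alphaH}. Hence $\tr H^2$ is a nonzero constant on $O$. Since $M$ is connected, $O$ has a boundary point. This point lies in $\overline{M_0}$, where $H=0$, a contradiction. Therefore $M_0$ is dense, $H$ vanishes identically, and the argument of the first paragraph applies to all of $M$.
\end{proof}

Theorems \ref{hopf}, \ref{kzero} and \ref{knonzero}, together with Propositions \ref{quadrics} and \ref{polarexamples}, give our main result.

\begin{theorem}\label{main}
A real hypersurface $M$ in $\CP^n$ or $\CH^n$, where $n\ge3$, is *-Einstein if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $M$ is Hopf and $\alpha=0$;
\item $M$ is an open subset of a homogeneous hypersurface of type A0, A1 or B;
\item $M$ lies in $\CP^n$ and is foliated by open parts of standard quadrics;
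\item each point of a dense open subset of $M$ has a neighborhood that is a polar hypersurface of a curve, a surface, or a totally real submanifold of dimension $3\le d\le n$ in $\Mt^\vee$.
\end{enumerate}
We have $\rho^*=2(n-1)(2n-1)c$ in case (iii) and $\rho^*=4n(n-1)c$ in case (iv). In these two cases, no open subset of $M$ is Hopf.
\end{theorem}

\begin{remark}
The dense set in (iv) may be taken to be the set where $\rank B$ is locally constant. Theorem \ref{kzero}(b) expresses case (iv) without any exceptional set.
\end{remark}

\section{Complete hypersurfaces}\label{completesec}

In projective space, the Hopf hypothesis of Theorem \ref{hopf} turns out to be a consequence of completeness.

\begin{theorem}\label{complete}
Let $n\ge3$.
\begin{enumerate}[(a)]
\item Every complete *-Einstein hypersurface in $\CP^n$ is Hopf.
\item Every compact *-Einstein hypersurface in $\CH^n$ is a geodesic sphere.
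\item For each $2\le d\le n$, there are complete embedded *-Einstein hypersurfaces in $\CH^n$ with $\rank B=d-1$ that are neither Hopf nor ruled.
\end{enumerate}
\end{theorem}

We use the completeness theorem for relative nullity (see Ferus \cite{ferus}): \emph{on the open set where the shape operator of a complete hypersurface in a sphere has maximal rank, its kernel is integrable, and the leaves are complete and totally geodesic in the sphere.} As is customary in applications of that theorem, we then look for a topological obstruction along a leaf.

\begin{lemma}\label{bigrank}
A complete hypersurface in $\CP^n$, $n\ge2$, has a point where $\rank B\ge n$.
\end{lemma}

\begin{proof}
Let $d-1$ be the maximal rank of $B$, and suppose that $d\le n$. After passing to a double cover if necessary, we may use the notation of \S\ref{polarsec}. The hypersurface $M'$ of $S^{2n+1}$ is complete, with unit normal $y$, and the maximal rank of $dy$ is $d+1$. Let $\Lambda$ be a leaf of $\ker dy$ in the set where this rank is attained. It has dimension $2n-d-1\ge1$.

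By the constant rank theorem and the connectedness of $\Lambda$, the point $y$ and the germ at $y$ of the local image $\Sigma'$ are the same at all points of $\Lambda$. Since $\Lambda$ is complete and totally geodesic, $x(\Lambda)$ is the whole unit sphere of $V_y$. By Lemma \ref{polar}(c), $Q_x$ is nondegenerate for every nonzero $x\in V_y$.

Write $T_y\Sigma'=\R\,iy\oplus E$, where $\dim E=d$. We have $Q_x(iy,iy)=-\ip yx=0$. So the linear form $\ell_x=Q_x(iy,\cdot)|_E$ is nonzero whenever $x\ne0$, and the linear map $x\mapsto\ell_x$ from $V_y$ to $E^*$ is injective. As $\dim V_y=2n-d\ge d$, it follows that $d=n$ and that this map is an isomorphism. Consequently the spaces $\ker\ell_x$ form a vector bundle over the unit sphere of $V_y$ that is isomorphic to $TS^{n-1}$.

The restriction of $Q_x$ to $\ker\ell_x$ is nondegenerate. Indeed, if $e$ lies in its radical, then $Q_x(e,\cdot)|_E=a\ell_x$ for some $a\in\R$. Then $e-a\,iy$ lies in the radical of $Q_x$, so $e=0$. The signature of this restriction is constant on the sphere. Since $Q_{-x}=-Q_x$, it equals $(j,j)$, where $2j=n-1>0$. Thus $TS^{2j}$ is a sum of two bundles of rank $j$. They are orientable, and their Euler classes lie in $H^j(S^{2j})=0$. This contradicts $\chi(S^{2j})=2$.
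\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
(a) If $k=0$, then $\rank B=\frac12\rank H\le n-1$ everywhere, contrary to Lemma \ref{bigrank}. So if $M$ is not Hopf, Theorem \ref{knonzero} applies. The leaves of a foliation of a complete manifold are complete. Here they have positive Ricci tensor $2(n-1)cI$ by \eqref{leafricci}, so they are compact. But \eqref{onD} gives $d\zeta=-4c\,\omega$ on each leaf, and $\zeta$ is globally defined because it does not depend on the sign of $\xi$. This is impossible, since the K\"ahler form of a compact K\"ahler manifold is not exact.

(b) At a point of $M$ farthest from a fixed point of $\CH^n$, the operator $A$ is definite, and hence so is $B$. If $BX=\lambda X$ and $|X|=1$ there, then \eqref{BphiB} gives $k=\lambda\ip{B\varphi X}{\varphi X}>0$. By Theorem \ref{knonzero}, $M$ is Hopf, and $\alpha\ne0$ by \eqref{alphaH}. Theorem \ref{hopf} now applies, and the only compact hypersurfaces of type A0, A1 or B in $\CH^n$ are the geodesic spheres.

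(c) In Example \ref{tori}, choose $d-1\le b^2<d$. If $|z|<1$ and one of $z_1,\dots,z_d$ vanishes, then $|z_1|+\dots+|z_d|<\sqrt{d-1}\le b$. Hence $M_{d,b}$ is closed in the ball, and so is complete.
\end{proof}

\section{Constancy of $\rho^*$ and the case $n=2$}\label{sharp}

When $n=2$, every symmetric operator on $W^\perp$ satisfies $B\varphi B=(\det B)\varphi$, so every hypersurface is pointwise *-Einstein, as observed in \cite[\S5]{IR}. When $n\ge3$ the pointwise condition is overdetermined, and one might expect an analogue of Schur's theorem. This holds for Hopf hypersurfaces, but not in general.

\begin{prop}
Let $n\ge3$. Every pointwise *-Einstein Hopf hypersurface is *-Einstein. However, both $\CP^n$ and $\CH^n$ contain real-analytic pointwise *-Einstein hypersurfaces on which $\rho^*$ is not constant.
\end{prop}

\begin{proof}
Suppose first that $M$ is Hopf. If $\alpha=0$, then $k=c$ by \eqref{alphaH}. Otherwise, \eqref{deta} and \eqref{alphaH} give $\alpha\,d\eta=2(k-c)\omega$ on all of $TM$. Then $dk\wedge\omega=0$, and $dk=0$ because $\omega$ has rank at least 4.

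For the examples we use affine coordinates, in which the metric is
\[
\frac{|dz|^2}{\Delta}-\eps\frac{|\sum\bar z_j\,dz_j|^2}{\Delta^2},\qquad \Delta=1+\eps|z|^2 .
\]
In these coordinates $\nat_XY-D_XY\in\C X+\C Y$. So for a hypersurface $F=0$, with a suitable choice of normal, $\ip{BX}Y=D^2F(X,Y)/\|dF\|$ for $X,Y\in W^\perp$. Take
\[
F=(|z_2|^2+\dots+|z_n|^2)^{1/2}-f(t),\qquad t=|z_1|,
\]
with $t,f>0$. By $U(1)\times U(n-1)$ symmetry, it is enough to compute at $(t,f,0,\dots,0)$. There $W^\perp$ is the orthogonal sum of $\C T$, where $T=(1,f',0,\dots,0)$, and the subspace $\C^{n-2}$ of the last coordinates. We have $\|T\|^2=\Gamma/\Delta$ and $\|dF\|^2=\Delta P$, where
\[
\Gamma=1+f'^2-\eps(t+ff')^2/\Delta,\qquad P=1+f'^2+\eps(f-tf')^2 .
\]
Moreover,
\[
D^2F=-f''(\operatorname{Re}dz_1)^2-\frac{f'}t(\operatorname{Im}dz_1)^2+\frac1f\Bigl((\operatorname{Im}dz_2)^2+\sum_{j\ge3}|dz_j|^2\Bigr).
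\]
Thus $B=\mu I$ on $\C^{n-2}$, where $\mu^2=\Delta/(f^2P)$, while $T$ and $iT$ are eigenvectors with eigenvalues $-\mu ff''/\Gamma$ and $-\mu f'(f-tf')/(t\Gamma)$. Hence \eqref{BphiB} holds, with $k=\Delta/(f^2P)$, provided that
\[
ff'(f-tf')f''=t\,\Gamma^2 .
\]
Solve this equation near $t=\frac12$ with $f(\frac12)=\frac12$ and $f'(\frac12)=\delta$, where $\delta>0$ is small. As $\delta\to0$, the values of $\Gamma$, $P$ and $\Delta$ at $t=\frac12$ have positive limits, while $f''\to\infty$. So $P'=2f''\bigl(f'-\eps t(f-tf')\bigr)$ tends to infinity in absolute value, whereas $(\Delta/f^2)'$ stays bounded. Therefore $k'(\frac12)\ne0$ for small $\delta$.
\end{proof}

Next we show that Theorem \ref{knonzero} fails when $n=2$. Special non-Hopf solutions can already be obtained from the ordinary differential equations of \cite[\S6.3]{IR}; the full family is much larger.

\begin{prop}
For every real constant $k$, there are non-Hopf *-Einstein hypersurfaces in $\CP^2$ and $\CH^2$ with $\rho^*=2(4c+k)$. The real-analytic ones depend locally on two arbitrary functions of two variables.
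\end{prop}

\begin{proof}
In affine coordinates, consider graphs $z_1=u_1+iu_2$, $z_2=u_3+if(u_1,u_2,u_3)$, with $f$ and $df$ vanishing at the origin. The function $\det B$ depends analytically on the 2-jet of $f$. At the origin, $W=\partial/\partial u_3$ and $A$ is the Hessian of $f$, so that $\det B=f_{11}f_{22}-f_{12}^2$. Prescribe analytic values of $f$ and $f_2$ on $\{u_2=0\}$, subject only to the above normalization and to $f_{11}(0)f_{13}(0)\ne0$. By the implicit function theorem, the equation $\det B=k$ can be solved for $f_{22}$. The Cauchy--Kovalevskaya theorem then provides a unique analytic solution near the origin. It is not Hopf, since $f_{13}(0)\neq0$.
\end{proof}

We do not know whether parts (a) and (b) of Theorem \ref{complete} hold for $n=2$.

\section{A proof using moving frames}\label{frames}

It remains to prove Proposition \ref{ranktwo}.

\subsection{Structure equations}

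Regard $T\Mt$ as a complex vector bundle, with $i$ acting as $\JJ$. Let $e_1,\dots,e_n$ be a local unitary frame along $M$ with $e_n=W$. Define complex-valued 1-forms on $M$ by
\[
X=\sum_j\theta^j(X)e_j,\qquad \nat e_l=\sum_j\theta^j_l\,e_j .
\]
Then $\theta^n=\eta$ and $\theta^l_j=-\bar\theta^j_l$. The curvature of $\Mt$ satisfies
\[
\widetilde R(X,Y)e_l=c\bigl(\bar\theta^l(Y)X-\bar\theta^l(X)Y+2i\ip X{\JJ Y}e_l\bigr),
\]
so the structure equations are $d\theta^j=-\sum_m\theta^j_m\wedge\theta^m$ and, for $j\ne l$,
\[
d\theta^j_l=-\sum_m\theta^j_m\wedge\theta^m_l+c\,\theta^j\wedge\bar\theta^l .
\]
From now on we use the ranges $1\le a,b\le n-1$ and $2\le p,q\le n-1$. Put $\sigma^a(X)=\theta^a(AX)$. Since $\nat_XW=\JJ AX$, we have $\theta^a_n=i\sigma^a$, $\theta^n_a=i\bar\sigma^a$ and $\theta^n_n=i\zeta$. Hence
\begin{align}
d\theta^a&=-\sum_b\theta^a_b\wedge\theta^b-i\sigma^a\wedge\eta,\label{s1}\\
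d\sigma^a&=-\sum_b\theta^a_b\wedge\sigma^b-i\sigma^a\wedge\zeta-ic\,\theta^a\wedge\eta,\label{s2}\\
d\theta^p_1&=-\sum_b\theta^p_b\wedge\theta^b_1+\sigma^p\wedge\bar\sigma^1+c\,\theta^p\wedge\bar\theta^1 .\label{s3}
\end{align}

\subsection{Proof of Proposition \ref{ranktwo}}

Suppose that $U\ne0$ and $H\ne0$ at some point, and hence on an open set, to which we restrict. Since $B$ is invertible, Lemma \ref{key}(b) shows that $\rank H=2$ and that $B\varphi U$ lies in the complex line $L=\operatorname{im}H$. By \eqref{HC}, the splitting $W^\perp=L\oplus\ker H$ is preserved by $C$, and so by both $B$ and $\varphi$. Therefore $U\in L$. On $L$, the operator $H$ is multiplication by a nonvanishing real function $h$.

Since $n\ge3$, we have $\ker H\neq0$, and $C^2=-kI$ on $\ker H$. So $k=-s^2$ for a constant $s>0$, and $\varphi$ interchanges the $\pm s$-eigenspaces of $C$ in $\ker H$. Let $e_2,\dots,e_{n-1}$ be a smooth orthonormal frame for the $s$-eigenspace, and let $e_1$ be a unit section of $L$. Then
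\begin{equation}\label{sigmas}
\sigma^1=h\theta^1+t\bar\theta^1+u\eta,\qquad \sigma^p=s\bar\theta^p,
\end{equation}
where $t$ and $u$ are complex functions and $u=\theta^1(U)\ne0$.

Differentiating $\sigma^p=s\bar\theta^p$, using \eqref{s2} and the conjugate of \eqref{s1}, we obtain
\begin{multline}\label{cartan}
s\sum_q\bigl(\theta^p_q-\bar\theta^p_q-i\delta^p_q\zeta\bigr)\wedge\bar\theta^q
+\theta^p_1\wedge\sigma^1-s\,\bar\theta^p_1\wedge\bar\theta^1\\
+i(s^2+c)\,\theta^p\wedge\eta=0 .
\end{multline}
Because $h\ne0$, the forms $\sigma^1,\bar\theta^1,\bar\theta^q,\theta^q,\eta$ are a basis of the complexified cotangent space. Let $\mathcal I$ be the $n$-dimensional span of $\sigma^1$, $\bar\theta^1$ and the $\bar\theta^q$. Reducing \eqref{cartan} modulo $\mathcal I$ gives
\begin{equation}\label{cs}
c=-s^2 .
\end{equation}
The last term of \eqref{cartan} therefore vanishes, and Cartan's lemma shows that $\theta^p_1$ and $\bar\theta^p_1$ both lie in $\mathcal I$. In other words, $\theta^p_1\in\mathcal I\cap\overline{\mathcal I}$.

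Because $u\ne0$, the sum $\mathcal I+\overline{\mathcal I}$ is the whole $(2n-1)$-dimensional cotangent space. So $\mathcal I\cap\overline{\mathcal I}$ is one-dimensional, and it is spanned by the \emph{real} form
\[
\kappa=h\bar u\,\theta^1+hu\,\bar\theta^1+|u|^2\eta=\bar u\,\sigma^1+(hu-t\bar u)\,\bar\theta^1 .
\]
Thus every $\theta^q_1$ is a multiple of $\kappa$. Fix $p$, and write $\theta^p_1=g\kappa$, where $g$ is a smooth complex function. Restricting \eqref{cartan} to $L\oplus\R W$ gives
\begin{equation}\label{grel}
\kappa\wedge(g\sigma^1-s\bar g\,\bar\theta^1)=0 .
\end{equation}
This holds on the whole tangent space, since the 1-forms involved annihilate $\ker H$.

Finally, we restrict \eqref{s3} to the real hyperplane $\ker\kappa$. Since $\kappa(W)\ne0$, the forms $\theta^a,\bar\theta^a$ remain independent there. Every term of the sum in \eqref{s3} contains a factor $\kappa$, so \eqref{sigmas} and \eqref{cs} give
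\[
g\,d\kappa=s\,\bar\theta^p\wedge\bar\sigma^1-s^2\,\theta^p\wedge\bar\theta^1\qquad\text{on }\ker\kappa .
\]
The coefficient of $\theta^p\wedge\bar\theta^1$ on the right is nonzero, so $g\ne0$. By the conjugate of \eqref{grel}, $\bar g\,\bar\sigma^1=sg\,\theta^1$ on $\ker\kappa$. Multiplying by $\bar g$, we therefore find that
\[
|g|^2\,d\kappa=s^2\bigl(g\,\bar\theta^p\wedge\theta^1-\bar g\,\theta^p\wedge\bar\theta^1\bigr)\qquad\text{on }\ker\kappa .
\]
The left side is real, while the right side is purely imaginary and nonzero. This contradiction proves Proposition \ref{ranktwo}, and completes the proof of Theorem \ref{main}. \qed

\end{document}
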